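\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Hhom}{\mathscr{H}\!om}
\newcommand{\Eend}{\mathscr{E}nd}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{\normalsize\textbf{DEFORMING EXCEPTIONAL COLLECTIONS WITHOUT MODULI}}
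\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hu's theorem that, in a smooth proper family, a full exceptional collection on one fiber forces one on all nearby geometric fibers. An exceptional object is lifted over a complete discrete valuation ring as the homotopy limit of a tower of cones, and this suffices. We also give a short proof of Hu's comparison theorem in Hochschild cohomology, by writing the difference of its two sides as a coboundary.
\end{abstract}

\section{Introduction}

Dubrovin's conjecture \cite{Dub98} ties full exceptional collections to the semisimplicity of quantum cohomology, a property that does not change under deformation. Guided by this, Hu proved the following \cite[theorem 1.1]{Hu18}.

\begin{theorem}\label{main1}\emph{($=$ theorem \ref{open})}
Let $X\to S$ be a smooth proper morphism of schemes with $S$ locally noetherian, and let $s_0\in S$ be any point. Suppose that $\Db(X_{s_0})$ admits a full (resp.\ full strong) exceptional collection. Then so does $\Db(X_s)$, for all geometric points $s$ of some open neighborhood $V$ of $s_0$.
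\end{theorem}

Hu also assumes that the fibers are geometrically connected, which we do not need. His proof deforms the objects by means of the obstruction theory of complexes and Lieblich's theorem that complexes form an Artin stack \cite{Lieb06}. It obtains fullness from a relative theory of helices. Belmans, Okawa and Ricolfi \cite{BOR20} treat all semiorthogonal decompositions, by deforming them over complete local rings and applying Artin approximation. Both arguments pass through a family over an \'etale neighborhood of $s_0$.

Theorem \ref{main1} does not require such a family, and we do not construct one. By Chevalley's theorem it is enough to lift an exceptional object $E$ from the closed fiber $i\colon X_k\to X$ over a complete discrete valuation ring. The object $i_*E$ is almost a lift, since $i^*i_*E\cong E\oplus E[1]$. We kill the summand $E[1]$ by a cone. A new copy appears, we kill it in turn, and the homotopy limit of this process is the lift. No obstruction theory, formal existence theorem, algebraic stack or approximation theorem is used. The general facts on derived categories that we rely on are listed at the beginning of section 2.

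The idea of building a lift from successive self-extensions goes back, for modules, to Auslander, Ding and Solberg \cite{ADS93}; see \cite{Ish25} for a derived version. The use of the diagonal to prove perfectness follows \cite[section 3]{BvdB03} and \cite[section 2]{TV07}. Testing fullness on a single object is a known device, compare \cite{BOR20}. Our contribution is to carry out the lifting with cones alone, and to reduce the theorem to it.

The second theorem of \cite{Hu18} is independent of the first. Let $E$ be the sum of a full strong exceptional collection of vector bundles on $X$, and let $A=\End(E)$. A pair $(\beta,\gamma)\in H^1(X,T_X)\oplus H^0(X,\wedge^2T_X)$ gives two classes in $HH^2(A)$. One is its image $\Phi^2(\beta,\gamma)$ under the HKR map followed by $HH^2(X)\cong HH^2(A)$. The other, $u(\beta,\gamma)$, records how $A$ changes along Toda's noncommutative deformation of $X$ \cite{Toda09}.

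\begin{theorem}\label{main2}\emph{($=$ theorem \ref{comparison}; \cite[theorem 1.2]{Hu18})}
If $X$ is smooth and proper over a field of characteristic zero and $E$ is as above, then $\Phi^2(\beta,\gamma)=u(\beta,\gamma)$.
\end{theorem}

Hu's proof follows the $\lambda$-decomposition through a Morita equivalence. We use instead a sheaf version of the bimodule complex by which Keller \cite{Kel03} compares the Hochschild complexes of two algebras. In this complex the equations defining $u(\beta,\gamma)$ say exactly that the two classes differ by a coboundary. Related compatibilities between deformations and derived equivalences are in \cite{Toda09} and \cite{BW21}.

Section 2 shows that being a full exceptional collection is an open condition on a given sequence of complexes. Section 3 constructs the lifts and proves theorem \ref{main1}. Section 4 proves theorem \ref{main2}.\\

\noindent\textbf{Notations}\quad
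$\D(Y)$ is the unbounded derived category of $\cO_Y$-modules with quasi-coherent cohomology, and $\Db(Y)$ its bounded coherent part. Functors between these categories are derived. We put $\Hom^p(F,F')=\Hom(F,F'[p])$ and $\Hom^*=\bigoplus_p\Hom^p$. The projections of a product are $q_1,q_2$, and $F\boxtimes F'=q_1^*F\otimes q_2^*F'$. As in \cite{Hu18}, the field of a geometric point is only assumed separably closed.

\section{Exceptional collections in families}

A \emph{generator} on a noetherian scheme $Y$ is a perfect complex $G$ such that $\Hom^*(G,F)\neq0$ for all nonzero $F\in\D(Y)$. We use the following standard facts.
\begin{itemize}
\item[(F1)] Generators exist, and the smallest thick subcategory containing any one of them is the category of perfect complexes \cite[3.1.1, 2.1.2]{BvdB03}. The category $\D(Y)$ has products, and its idempotents split \cite[8.4.6, 1.6.8]{Nee01}.
\item[(F2)] If $X$ is flat and proper over a noetherian ring $R$ and $F,F'$ are perfect, then $\RHom(F,F')$ is a perfect complex of $R$-modules whose formation commutes with any base change \cite[0B91]{Stacks}.
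\item[(F3)] For such $X$, if an $R$-algebra $K$ is a filtered colimit of $R$-algebras $B$, then every perfect complex on $X_K$ comes from a perfect complex on some $X_B$ \cite[3.20]{TT90}.
\end{itemize}

\begin{lemma}\label{gen}
The pullback of a generator along an affine morphism is a generator. If $G,G'$ are generators on a scheme $X$ as in \emph{(F2)}, then $G\boxtimes G'$ is a generator on $X\times_RX$.
\end{lemma}
\begin{proof}
The first claim follows by adjunction, since an affine pushforward kills no nonzero object. If $\Hom^*(G\boxtimes G',F)=0$, then $q_{1*}(q_2^*G'^\vee\otimes F)=0$. So $\Hom^*_{U\times X}(q_2^*G',F)=0$ for each affine open $U\subset X$. As $U\times_RX\to X$ is affine, $F$ vanishes on $U\times_RX$.
\end{proof}

Let $Y$ be smooth and proper over a field $K$, so that $\Db(Y)$ consists of the perfect complexes. A sequence $\sigma=(E_1,\dots,E_n)$ in $\Db(Y)$ is an \emph{exceptional collection} if $\Hom^*(E_i,E_i)=K$ for all $i$ and $\Hom^*(E_i,E_j)=0$ for $i>j$. It is \emph{strong} if all $\Hom^*(E_i,E_j)$ lie in degree zero. It is \emph{full} if the smallest strictly full triangulated subcategory $\langle\sigma\rangle$ containing it is $\Db(Y)$. To treat both cases of theorem \ref{main1} together, we fix one of the two properties ``full exceptional'' and ``full strong exceptional'', and call a sequence with that property \emph{good}.

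\begin{proposition}\label{good}
Let $\pi\colon X\to\Spec R$ be smooth and proper, with $R$ noetherian, and let $\sigma=(E_1,\dots,E_n)$ be perfect complexes on $X$. There is an open $U\subset\Spec R$ such that, for every map from $R$ to a field $K$, the sequence $\sigma_K$ is good if and only if $\Spec K$ maps into $U$. In particular, goodness is preserved and reflected by field extensions.
\end{proposition}
\begin{proof}
For a perfect complex $M$ over $R$, the number $\dim_KH^p(M\otimes K)$ depends only on the image of $\Spec K$, is upper semicontinuous, and vanishes identically for almost all $p$. Apply this to $\RHom(E_i,E_j)$ and to $\Cone(R\to\RHom(E_i,E_i))$. By (F2), exceptionality and strongness are open conditions in the required sense.

For a perfect complex $F$ put
\[
L_jF=\Cone\big(\RHom(E_j,F)\otimes_RE_j\to F\big),\qquad LF=L_1\cdots L_nF.
\]
By (F2), $LF$ is perfect and its formation commutes with base change. Suppose that $\sigma_K$ is exceptional and $F\in\Db(X_K)$. Then the cone of $F\to LF$ lies in $\langle\sigma_K\rangle$. By descending induction on $j$ we have $\Hom^*(E_i,L_j\cdots L_nF)=0$ for $i\geq j$, so $LF$ is right orthogonal to $\langle\sigma_K\rangle$.

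Let $G$ be a generator on $X$. If $\sigma_K$ is full, then $LG_K=0$. Conversely, if $LG_K=0$, then the generator $G_K$ lies in $\langle\sigma_K\rangle$. Hence $LF=0$ for all $F\in\Db(X_K)$, and $\sigma_K$ is full. By Nakayama's lemma, $LG_K=(LG)_K$ vanishes exactly when $\Spec K$ avoids the closed set $\pi(\operatorname{Supp}LG)$.
\end{proof}

\section{Deformation of full exceptional collections}

\subsection{Existence of deformations}

In this subsection $R$ is a complete discrete valuation ring with uniformizer $t$ and residue field $k$. Let $X$ be smooth and proper over $R$, with closed fiber $i\colon X_k\to X$. We fix $E\in\Db(X_k)$ with
\begin{equation}\label{rigid}
\Hom^1(E,E)=\Hom^2(E,E)=0.
\end{equation}

\begin{lemma}\label{divisor}
There is an isomorphism $i^*i_*E\cong E\oplus E[1]$ under which the counit is the first projection.
\end{lemma}
\begin{proof}
We recall the well-known triangle attached to a divisor. Choose a termwise surjective quasi-isomorphism $F\to i_*E$, with $F$ a bounded above complex of flat $\cO_X$-modules. Its kernel $N$ is acyclic, has no $t$-torsion, and contains $tF$. The counit is the surjection $F/tF\to F/N=E$, with kernel $N/tF$. In the exact sequence
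\[
0\to F/N\xrightarrow{\ t\ }N/tN\to N/tF\to0
\]
the middle term is acyclic, so $N/tF\cong E[1]$. The resulting triangle $E[1]\to i^*i_*E\to E\to E[2]$ splits by \eqref{rigid}.
\end{proof}

\begin{lemma}\label{tower}
There is a tower $\cdots\to P_2\to P_1=i_*E$ in $\D(X)$ with triangles $i_*E\to P_{m+1}\to P_m$, and there are isomorphisms $i^*P_m\cong E\oplus E[1]$ under which every map $i^*P_{m+1}\to i^*P_m$ is $\operatorname{diag}(1,0)$.
\end{lemma}
\begin{proof}
For $P_1$ use lemma \ref{divisor}. Given $P_m$ and its isomorphism, let $w\colon P_m\to i_*E[1]$ be adjoint to the projection $i^*P_m\to E[1]$, and complete it to a triangle
\[
i_*E\to P_{m+1}\to P_m\xrightarrow{\ w\ }i_*E[1].
\]
By lemma \ref{divisor}, $i^*w$ is a map $E\oplus E[1]\to E[1]\oplus E[2]$ whose component into $E[1]$ is the projection. Its component into $E[2]$ vanishes by \eqref{rigid}. So $i^*w$ is the direct sum of $E\to0$, $\mathrm{id}_{E[1]}$ and $0\to E[2]$. Its fiber $i^*P_{m+1}$ is therefore $E\oplus E[1]$, mapping to $i^*P_m$ by $\operatorname{diag}(1,0)$.
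\end{proof}

\begin{theorem}\label{lift}
There is a perfect complex $\cE$ on $X$ with $i^*\cE\cong E$.
\end{theorem}
\begin{proof}
Let $\cE$ be the homotopy limit of the tower in $\D(X)$, that is, the fiber of $1-\mathrm{shift}\colon\prod P_m\to\prod P_m$. Let $F$ be perfect. Since $\Hom^p(F,i_*E)=\Hom^p(i^*F,E)$, all the $R$-modules $\Hom^p(F,P_m)$ have finite length. Hence $\varprojlim^1$ vanishes in the Milnor sequence, and
\begin{equation}\label{milnor}
\Hom^p(F,\cE)=\varprojlim\Hom^p(F,P_m).
\end{equation}
Fix a generator $G$ on $X$.

\emph{The restriction of $\cE$ is $E$.} The complex $i_*\cO_{X_k}=[\cO_X\xrightarrow{t}\cO_X]$ is perfect. For $F=G\otimes(i_*\cO_{X_k})^\vee$ we have $\Hom^p(F,-)=\Hom^p(i^*G,i^*(-))$. So \eqref{milnor} and lemma \ref{tower} give
\[
\Hom^p(i^*G,i^*\cE)=\varprojlim\Hom^p(i^*G,i^*P_m)=\Hom^p(i^*G,E).
\]
This identification is induced by $i^*\cE\to i^*P_1\to E$, which is thus an isomorphism because $i^*G$ is a generator.

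\emph{For perfect $F$, the $R$-module $H=\Hom^*(F,\cE)$ is finitely generated.} The triangle $\cE\xrightarrow{t}\cE\to i_*E$ embeds $H/tH$ in the finite dimensional space $\Hom^*(i^*F,E)$. By \eqref{milnor}, $\bigcap_rt^rH=0$. Since $R$ is complete, lifts of a basis of $H/tH$ generate $H$ \cite[theorem 8.4]{Mat86}. As $R$ is regular, it follows that $\RHom(F,\cE)$ is perfect over $R$.

\emph{The complex $\cE$ is perfect.} Consider the exact functor $N\mapsto q_{2*}(q_1^*\cE\otimes N)$ from $\D(X\times_RX)$ to $\D(X)$. By flat base change and the projection formula it sends $G\boxtimes G$ to the perfect complex $\RHom(G^\vee,\cE)\otimes_RG$. By lemma \ref{gen} and (F1), it preserves perfect complexes. It sends $\cO_\Delta$ to $\cE$, and $\cO_\Delta$ is perfect since $X$ is smooth and separated over $R$.
\end{proof}

\subsection{Passage to geometric fibers}

The next lemma is needed only because the field of a geometric point may be imperfect.

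\begin{lemma}\label{descent}
Let $Y$ be smooth and proper over a separably closed field $\Omega$, and let $K/\Omega$ be a finite extension. Every exceptional object $E\in\Db(Y_K)$ comes from $\Db(Y)$.
\end{lemma}
\begin{proof}
Let $q\colon Y_K\to Y$ be the projection and $r=[K:\Omega]$. The extension is purely inseparable, so $K\otimes_\Omega K$ is a local ring of length $r$, whose residue map is the multiplication onto $K$. A composition series of this ring exhibits
\[
q^*q_*E=E\otimes_K(K\otimes_\Omega K)
\]
as an iterated extension of $r$ copies of $E$. Since $\Hom^1(E,E)=0$, we get $q^*q_*E\cong E^{\oplus r}$ and $\End(q_*E)\otimes_\Omega K\cong M_r(K)$. Thus $\End(q_*E)$ is central simple over the separably closed field $\Omega$, so it is $M_r(\Omega)$. An idempotent of rank one cuts out a summand of $q_*E$ whose pullback is $E$.
\end{proof}

Let now $X$ be smooth and proper over a noetherian affine scheme $S=\Spec R_0$. Let $W$ be the set of $s\in S$ such that $X_K$ has a good sequence for some field extension $K/\kappa(s)$.

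\begin{lemma}\label{spread}
Let $s\in W$.
\begin{enumerate}
\item[(i)] $W$ contains a nonempty open subset of $\overline{\{s\}}$.
\item[(ii)] $X_\Omega$ has a good sequence for every separably closed extension $\Omega/\kappa(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F3), a good sequence on $X_K$ comes from $X_B$ for a finitely generated $R_0$-subalgebra $B\subset K$. By proposition \ref{good}, after inverting a nonzero element of $B$, it is good over every field-valued point of $\Spec B$. So the dominant morphism $\Spec B\to\overline{\{s\}}$ has image in $W$, and Chevalley's theorem gives (i).

The $\Omega$-algebra $B\otimes_{R_0}\Omega$ is nonzero and finitely generated, so it maps to a finite field extension $\Omega'$ of $\Omega$. We obtain a good sequence on $X_{\Omega'}$. Its members descend to $X_\Omega$ by lemma \ref{descent}, and they form a good sequence there by proposition \ref{good}.
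\end{proof}

\begin{theorem}\label{open}
Let $X$ be smooth and proper over a locally noetherian scheme $S$. If $X_{s_0}$ has a good sequence, then so does every geometric fiber over some open neighborhood $V$ of $s_0$.
\end{theorem}
\begin{proof}
We may assume that $S$ is affine. We first show that every generization $\eta$ of $s_0$ lies in $W$. This is clear if $\eta=s_0$. Otherwise there is a discrete valuation ring $R$ with a morphism $\Spec R\to S$ taking the generic point to $\eta$ and the closed point to $s_0$ \cite[054F]{Stacks}. We replace $R$ by its completion. Extend the given sequence to the residue field of $R$, and lift its members to $X_R$ by theorem \ref{lift}. The open set of proposition \ref{good} contains the closed point, so it is all of $\Spec R$. Hence $\eta\in W$.

Let $Z$ be the closure of $S\setminus W$. Then $W$ contains no nonempty open subset of $Z$. By lemma \ref{spread}(i), it contains the generic point of none of the finitely many irreducible components of $Z$. So none of these points specializes to $s_0$, that is, $s_0\notin Z$. Take $V=S\setminus Z\subset W$ and apply lemma \ref{spread}(ii).
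\end{proof}

\section{A comparison theorem}

In this section $X$ is smooth and proper over a field $\Bbbk$ of characteristic zero, $\cO=\cO_X$, and unadorned tensor products are over $\Bbbk$. Let $E$ be the sum of a full strong exceptional collection of vector bundles and $A=\End(E)$. Then $E$ and $E^\vee$ are generators, and $H^p(X,\Eend(E))=0$ for $p>0$. Fix an affine open covering $\mathcal U=\{U_i\}$. We keep the signs of \cite{Hu18}: the \v Cech differential starts with $(\delta x)_{ij}=x_i-x_j$, and for a complex of sheaves with differential $\fb$, the total differential in \v Cech degree $p$ is $d=\delta+(-1)^p\fb$.

\subsection{The two classes}

Put $\Lambda=\Delta^{-1}\cO_{X\times X}$. Since $\Delta_*$ and its left adjoint $\Delta^{-1}$ are exact, and $\Delta^{-1}\Delta_*=\mathrm{id}$,
\[
HH^n(X)=\Ext^n_{X\times X}(\cO_\Delta,\cO_\Delta)=\Ext^n_\Lambda(\cO,\cO).
\]
On stalks $\Lambda$ is a localization of $\cO\otimes\cO$, so the functor $\Lambda\otimes_{\cO\otimes\cO}-$ is exact, and it fixes $\cO$. Call a complex of sheaves of $\cO$-bimodules $Q_\bullet\to\cO$ a \emph{model} if this functor turns it into a resolution of $\cO$. For a model there is a canonical map
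\begin{equation}\label{class}
H^n\check C\big(\mathcal U,\Hhom_{\cO\otimes\cO}(Q_\bullet,\cO)\big)\to\mathbb H^n\big(X,\mathbf R\Hhom_\Lambda(\cO,\cO)\big)=HH^n(X).
\end{equation}
It is compatible with pullback along maps of models over $\cO$.

The bar resolution $B_l=\cO\otimes\cO^{\otimes l}\otimes\cO$ is a model, and its cochains are the Hochschild cochains of $\cO$. Represent $\beta$ by a cocycle of derivations $\beta_{ij}$, and regard $\gamma$ as the biderivation $\gamma(f,f')=\gamma(df\wedge df')$. Then $\beta+\gamma$ is a $2$-cocycle for $B$. Its class under \eqref{class} is the image of $(\beta,\gamma)$ under the HKR map, which is induced by the inclusion of polyvector fields into Hochschild cochains (\cite{Swan96}, \cite{Yeku02}). The class $\Phi^2(\beta,\gamma)$ is obtained from it by applying the functor
\[
\Psi=\RHom(E^\vee\boxtimes E,-)\colon\D(X\times X)\to\D(A^{\mathrm{op}}\otimes A),
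\]
which takes $\cO_\Delta$ to $A$ (cf.\ \cite{BH13}).

Next we recall the definition of $u(\beta,\gamma)$ from \cite[section 5]{Hu18}. Brackets denote commutators of $\Bbbk$-linear operators on $E$.

\begin{construction}\label{constr}
Choose a connection $\nabla^i$ on each $E|_{U_i}$. For a function $f$, let $h_i(f)$ be the covariant derivative along the vector field $\gamma(f,\cdot)$. Thus
\begin{equation}\label{leibniz}
[h_i(f),f']=\gamma(f,f'),\qquad h_i(ff')=fh_i(f')+f'h_i(f).
\end{equation}
Choose operators $g_{ij}=-g_{ji}$ on $E|_{U_i\cap U_j}$ and $c_i(a)$ on $E|_{U_i}$, the latter linear in $a\in A$, with
\begin{align}
[g_{ij},f]&=-\beta_{ij}(f)+h_j(f)-h_i(f), & \delta g&=0,\label{eqg}\\
[c_i(a),f]&=[h_i(f),a], & c_i(a)-c_j(a)&=[a,g_{ij}].\label{eqc}
\end{align}
The meaning is as follows, with $\epsilon^2=0$. On $E\oplus\epsilon E$ a function $f$ acts by $f+\epsilon h_i(f)$. The maps $1+\epsilon g_{ij}$ glue these modules to a bundle on Toda's deformation, and the maps $a+\epsilon c_i(a)$ lift $a$ to this bundle. The failure of the lifting to be multiplicative is
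\begin{equation}\label{equ}
u_i(a',a)=c_i(a'a)-a'c_i(a)-c_i(a')a,
\end{equation}
and $u(\beta,\gamma)$ is the class of this cochain. Theorem \ref{comparison} will show that it is well defined.

Such choices exist. On an affine open set with a connection $\nabla$, any derivation $\cO\to\Eend(E)$ has the form $\sum D_\nu\xi_\nu$, with endomorphisms $D_\nu$ and vector fields $\xi_\nu$. So it is $f\mapsto[\sum D_\nu\nabla_{\xi_\nu},f]$. This solves the two left equations. The errors in the two right equations, taken in turn, are then \v Cech cocycles of $\Eend(E)$ of degrees $2$ and $1$. They are coboundaries, so they can be removed by $\cO$-linear corrections.
\end{construction}

\subsection{A bar resolution}

Let $C_m=E^\vee\otimes A^{\otimes m}\otimes E$. The differential is the alternating sum of the products of adjacent factors, and the augmentation $C_0\to\cO$ is evaluation. A bimodule map $C_m\to\cO$ is the same as a linear map $v\colon A^{\otimes m}\to\Eend(E)$, through $\varphi\otimes\mathbf a\otimes e\mapsto\varphi(v(\mathbf a)e)$. The following lemma is also used in \cite[section 6]{Hu18}.

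\begin{lemma}\label{bar}
$C$ is a model. A Hochschild cocycle $v\colon A^{\otimes n}\to A$ is a cocycle for $C$ of \v Cech degree zero, and $\Psi$ takes its class in $HH^n(X)$ to $[v]\in HH^n(A)$.
\end{lemma}
\begin{proof}
The complex $\Lambda\otimes_{\cO\otimes\cO}C$ is $\Delta^{-1}\mathcal C$, where $\mathcal C_m=(E^\vee\boxtimes E)\otimes A^{\otimes m}$. By the K\"unneth formula and $H^{>0}(\Eend(E))=0$, all terms of $\mathcal C\to\cO_\Delta$ are acyclic for $\Hom(E^\vee\boxtimes E,-)$. This functor has finite cohomological dimension, so $\Psi$ can be computed termwise. The result is the bar resolution $A\otimes A^{\otimes\bullet}\otimes A\to A$. Since $E^\vee\boxtimes E$ is a generator by lemma \ref{gen}, $\mathcal C\to\cO_\Delta$ is a quasi-isomorphism. Finally $\Psi$ takes the map $\mathcal C_n\to\cO_\Delta$ given by $v$ to $a'\otimes\mathbf a\otimes a''\mapsto a'v(\mathbf a)a''$.
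\end{proof}

\subsection{The coboundary}

\begin{theorem}\label{comparison}
For any choices in construction \ref{constr}, the $u_i$ glue to a Hochschild cocycle $u\colon A\otimes A\to A$, and its class is $\Phi^2(\beta,\gamma)$.
\end{theorem}
\begin{proof}
Let $M=C\otimes_{\cO}B$. The augmentations give maps $C\leftarrow M\to B$ over $\cO$. The first is a quasi-isomorphism, because $B\to\cO$ is a homotopy equivalence of complexes of left $\cO$-modules. So $M$ is a model.

We have $M_{m,l}=E^\vee\otimes A^{\otimes m}\otimes E\otimes\cO^{\otimes l}\otimes\cO$. A bimodule map $M_{m,l}\to\cO$ is therefore a $\Bbbk$-linear operator $y(a_1,\dots,a_m;f_1,\dots,f_l)$ on $E$, multilinear in its arguments. Cochains for $C$ pull back to the same operators, with $l=0$. Cochains for $B$ pull back to scalar operators, with $m=0$. On \v Cech $p$-cochains of this kind, which we say have type $(p,m,l)$, the differential is
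\[
d=\delta+(-1)^p\fb_A+(-1)^{p+m}\fb_{\cO}.
\]
Here $\fb_A$ and $\fb_\cO$ are dual to the differentials of $C$ and $B$. In low degrees, with the other variables suppressed, they are
\begin{align*}
(\fb_Ay)(a)&=[a,y], & (\fb_Ay)(a',a)&=a'y(a)-y(a'a)+y(a')a,\\
(\fb_\cO y)(f)&=[y,f], & (\fb_\cO y)(f,f')&=y(f')f-y(ff')+f'y(f).
\end{align*}

The data $g$, $c$, $h$ are cochains of types $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. By \eqref{leibniz}--\eqref{equ}, the six components of $d(g+c-h)$ are
\[
\begin{array}{c@{\qquad}l}
(2,0,0) & \delta g=0,\\[2pt]
(1,1,0) & c_i(a)-c_j(a)-[a,g_{ij}]=0,\\[2pt]
(0,1,1) & -[c_i(a),f]-[a,h_i(f)]=0,\\[2pt]
(1,0,1) & h_j(f)-h_i(f)-[g_{ij},f]=\beta_{ij}(f),\\[2pt]
(0,0,2) & -h_i(f')f+h_i(ff')-f'h_i(f)=\gamma(f,f'),\\[2pt]
(0,2,0) & a'c_i(a)-c_i(a'a)+c_i(a')a=-u_i(a',a).
\end{array}
\]
That is,
\[
d(g+c-h)=\beta+\gamma-u.
\]
In particular $du=0$. The three components $\delta u=0$, $\fb_\cO u=0$ and $\fb_Au=0$ say that the $u_i$ glue, take $\cO$-linear values, and form a Hochschild cocycle. Moreover $\beta+\gamma$ and $u$ have the same class in $HH^2(X)$, by the compatibility of \eqref{class} with pullback. Apply $\Psi$ and lemma \ref{bar}.
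\end{proof}

\end{document}
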